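# Replica Symmetry of the (1,2)-Traveling Salesperson Problem on Sparse Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the energy landscape of the (1,2)-TSP on an Erdős–Rényi graph of mean degree $c$, the ensemble for which Schawe, Jha and Hartmann could not exclude replica symmetry breaking. We prove that it is replica symmetric: the overlap of two random tours below a given length concentrates on a single value, and these tours form a single cluster. This holds for every $c$ at every energy density above the ground state. It holds for the exact optima and their finite-energy excitations when $c\le e^{\varphi}/\varphi\approx3.117$, with $\varphi$ the golden ratio, which covers all simulated cases. We also explain the numerical signature. For $c=1$, the farthest excitation from any optimum differs from it in between $0.628N$ and $0.636N$ edges, and almost as distant tours can be reached without crossing any barrier.

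## I. Introduction

Replica symmetry breaking (RSB) describes a phase space that splits into distant valleys. Its order parameter is the distribution of the overlap between two independent configurations, which is a single peak when replica symmetry (RS) holds [1]. In random optimization problems, RSB is associated with clustering of the solutions [2] and with gaps among their mutual distances [3].

For the Traveling Salesperson Problem (TSP), the random link model was treated under the RS assumption [4,5], and its optimal length was later established rigorously [6]. Schawe, Jha and Hartmann [7] tested a necessary condition for RSB from Ref. [4]: an excess length of order one must suffice to change a finite fraction of the tour. Their Euclidean and random link ensembles failed the test. The (1,2)-TSP [8] on a random graph passed it for $c=1/2$, $1$ and $3$. They therefore proposed it as a candidate for RSB and asked whether its solutions cluster under $k$-opt moves.

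The rigorous work on this ensemble that we know of concerns the optimal length, which is $N$ plus the Hamilton completion number. Alon and Krivelevich estimated this number for large $c$ [9], and Alon and Anastos determined it for $c\ge20$ [10]. Closest to our methods is Salez's proof of the cavity method for degree-constrained subgraphs [11], which extends work on matchings [12–14]. It treats local constraints at finite activity and gives the maximum size of a 2-matching. It does not describe the exact optima of the TSP, which obey the non-local constraint of having no subtours.

In this work we settle the question for all three simulated ensembles. We prove that the overlap concentrates (Theorem 1), that there is no clustering under 2-opt moves (Theorem 2), and that the distance measured in Ref. [7] obeys explicit bounds (Theorem 3). The main new step is Lemma 6, which rounds any nearly optimal solution of the relaxation with subtours to a nearby exact optimum without them.

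## II. Models

Fix $c>0$ and let $G=(V,E)$ be the Erdős–Rényi graph on $N$ cities with edge probability $c/N$. Adjacent cities are at distance 1 and all others at distance 2. A tour $T$, viewed as a set of $N$ pairs, has length
$$L(T)=2N-|T\cap E| .$$
As in Ref. [7], tours are compared by $d(T,T')=|T\setminus T'|$. Their *overlap* is $Q=1-d/N$. A *2-opt move* replaces two edges of a tour by two others. With $L^o$ the optimal length, we study
$$\mathcal T_\epsilon=\{T: L(T)\le L^o+\epsilon\},\qquad \epsilon/N\to u\ge0 ,$$
where $\epsilon=\epsilon_N\ge0$ is an integer. The case $u=0$ includes the ground states and all excitations of constant energy.

A *2-matching* is a subset of $E$ of maximum degree at most two. Its *holes* are the vertices of degree at most one. A *forest* will always mean a 2-matching without cycles. Let $\nu$ and $\ell$ be the maximum sizes of a 2-matching and of a forest, and let $\gamma$ be the maximum number of vertex-disjoint cycles in $G$.

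All statements about $G$ hold with probability tending to one, with constants fixed before $N\to\infty$. We use these standard facts [15].

- $|E|/N\to c/2$, and $G$ has a positive density of isolated vertices. Hence $T\cap E$ is a forest and $L^o=2N-\ell$.
- Neighborhoods of vertices converge in empirical distribution to the Poisson($c$) Galton–Watson (PGW) tree. Neighborhoods of edges converge to two independent such trees joined by an edge.
- The expected number of cycles of any fixed length is bounded. Hence $\gamma=o(N)$, and $\nu-\gamma\le\ell\le\nu$.

Let $B_r(e)$ be the subgraph induced by the vertices within distance $r$ of the edge $e$. Given $r$ and $\Lambda$, call $e$ *tame* if $B_{2r+1}(e)$ is a tree with at most $\Lambda$ edges. A vertex lies in at most $\Lambda$ balls $B_r(e)$ of tame edges. Each such ball meets at most $\Lambda$ such balls, itself included. For fixed $r$, the fraction of non-tame edges is as small as we wish if $\Lambda$ is large.

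## III. Methods

### A. From tours to forests

Give a 2-matching $M$ the weight $w(M)=\prod_v w_{\deg_M(v)}$, where $(w_0,w_1,w_2)=(1,\sqrt2,1)$. For a forest, $w$ counts the orientations of its paths. Changing one edge changes $w$ by a factor of at most 2. Put $j=\lceil N/\sqrt{\log N}\rceil$.

**Lemma 1.** (a) A forest $F$ lies in $w(F)(N-|F|-1)!/2$ tours. For any set $A$ of at most $(c+1)N$ pairs, the fraction of these tours containing $j$ or more elements of $A\setminus F$ is superexponentially small in $N$, uniformly in $F$ and $A$.

(b) Let $m=\ell-\epsilon\ge0$. Draw a forest $F$ with $m$ edges with probability proportional to $w(F)$, and then a uniform tour $T\supset F$. The uniform law on $\mathcal T_\epsilon$ is at most $e^{o(N)}$ times the law of $T$.

*Proof.* (a) The tours are the cyclic arrangements of the $n=N-|F|$ oriented components of $F$. At most $2^N(n-j)!$ of them contain $j$ prescribed further pairs. So the fraction is at most $2^{|A|+N+1}/(j-1)!$.

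(b) The procedure picks a uniform pair $F\subset T$ with $|F|=m$, and the tours that occur are exactly those of $\mathcal T_\epsilon$. By (a) with $A=E$, at least half of the pairs have $|T\cap E|\le m+j$. Such a tour belongs to at most $\sum_{i\le j}\binom Ni=e^{o(N)}$ pairs. Thus there are at most $e^{o(N)}|\mathcal T_\epsilon|$ pairs. ∎

### B. Trails and slides

Let $M$ and $F$ be 2-matchings. At each vertex, pair as many edges of $M\setminus F$ with edges of $F\setminus M$ as possible. This splits $M\triangle F$ into alternating *trails*, closed or open. Flipping any family of them in $M$ gives a 2-matching. An open trail that ends with an edge of $F\setminus M$ ends at a hole of $M$. If both ends are of this kind, the trail is *augmenting* for $M$.

The number of augmenting trails lies between $|F|-|M|$ and $\nu-|M|$. Taking $F$ maximum and using $|M\triangle F|\le2N$ gives the familiar consequence [16]:

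**(T)** If $|M|\le\nu-\delta N$, then $M$ has at least $\delta N/2$ edge-disjoint augmenting trails of length at most $4/\delta$, any family of which can be flipped.

Now let $M$ be a forest with a hole $a$. Suppose that $av\in E\setminus M$, that $va'\in M$, and that $v$ is not in the component of $a$. The *slide* $M\mapsto M+av-va'$ gives a forest of the same size with a hole at $a'$. Slides are reversible, so they divide the forests into *classes*. Related moves appear in Pósa's rotations [17] and in matching reconfiguration [18].

**Lemma 2.** The tours containing a given forest are connected by 2-opt moves among themselves. So are the tours containing some member of a given class.

*Proof.* Reversing a block of consecutive components is a 2-opt move, and such reversals connect all arrangements. For a slide, choose an arrangement in which $a$ is the last vertex of its component and $v$ immediately precedes $a'$. Let $a^+$ follow $a$. If $a^+=v$, the tour contains both forests. Otherwise replace $aa^+$ and $va'$ by $av$ and $a^+a'$. ∎

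An *alternating path* is a simple path $a_0v_1a_1\dots v_na_n$ in which $a_0$ is a hole, $a_{i-1}v_i\notin M$ and $v_ia_i\in M$. It can be flipped by $n$ slides, unless the moving hole becomes *stuck*, meaning that an unused edge of $G$ joins it to its own component. The vertices of such a component span a cycle of $G$. Therefore **every forest has at most $2\gamma$ stuck holes**.

Fix $F\subset E$. Call $M'$ an *$e$-variant* of $M$ if it lies in the class of $M$ and agrees with $M$ outside $B_r(e)$. The edge $e$ is

- *blocked* if some $e$-variant has a stuck hole in $B_r(e)$;
- *improvable* if some $e$-variant $M'$ has $|M'\cap F|>|M\cap F|$.

If $e$ is not blocked, every alternating path in $B_r(e)$ can be flipped by slides. An augmenting path in $B_r(e)$ can then be flipped by slides followed by the addition of one edge, and the result is a forest.

**Lemma 3.** Let $\theta\ge0$, and draw $M$ from a class with probability $P(M)\propto e^{\theta|M\cap F|}$. The expected number of tame blocked edges is at most $2\Lambda(2e^\theta)^\Lambda\gamma=o(N)$. The expected number of tame improvable edges is at most $2^\Lambda e^{-\theta}|E|$.

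*Proof.* Fix a tame $e$. Map each $M$ for which $e$ is blocked to a variant $M'$ witnessing this. The map is at most $2^\Lambda$-to-one, and $P(M)\le e^{\theta\Lambda}P(M')$. Hence
$$P(e\text{ blocked})\le(2e^\theta)^\Lambda\,P\big(M\text{ has a stuck hole in }B_r(e)\big).$$
Sum over $e$, using that each of the at most $2\gamma$ stuck holes lies in at most $\Lambda$ of the balls. For improvable edges the same map has $P(M)\le e^{-\theta}P(M')$. ∎

### C. Leaf removal

We use the analog of Karp–Sipser leaf removal [12] for 2-matchings. An arc $a\to v$ is *fed* by the arcs $b\to a$ with $b\ne v$. At step 0 nothing is decided. An arc is

- *open* by step $R$ if all but at most one of its feeding arcs are closed by step $R-1$;
- *closed* by step $R$ if two of its feeding arcs are open by step $R-1$.

By induction, no arc is both. An arc is *settled* if it is open or closed by some step.

Let $g(z)=(1+cz)e^{-cz}$, and define
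$$t=g(t),\qquad s=ct,\qquad \pi_k=e^{-s}\frac{s^k}{k!},\qquad c_*=\frac{e^\varphi}{\varphi},\qquad \varphi=\frac{1+\sqrt5}2 .$$

**Lemma 4.** If $c\le c_*$, every arc of the PGW tree is almost surely settled. The numbers of open and closed arcs into the root are independent Poisson variables with means $s$ and $c-s$.

*Proof.* For an arc pointing to the root, let $t_-$ be the probability that it is open and $t_+$ the probability that it is not closed. The rules give $g(t_\pm)=t_\mp$ and $0<t_-\le t\le t_+$.

The Schwarzian derivative of $g$ is $-[(cz-1)^2+2]/(2z^2)<0$. So the increasing function $H=g\circ g$ also has negative Schwarzian derivative, which means that $(H')^{-1/2}$ is strictly convex. If $t_-<t_+$, then $t_-<t<t_+$ are fixed points of $H$. Hence $H'=1$ somewhere on each side of $t$, which forces $H'(t)>1$.

However, $\sqrt{H'(t)}=|g'(t)|=s^2/(1+s)$, which is at most 1 when $s\le\varphi$. Since $c=se^s/(1+s)$ increases with $s$, this is the condition $c\le c_*$. Thus $t_-=t_+=t$. Finally, an arc is settled once all its feeding arcs are, which handles the arcs pointing away from the root. ∎

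For $c\le c_*$, local convergence shows that all but a small fraction of the arcs of $G$ are settled by a large fixed step $R$. Call an edge *forced*, *optional* or *forbidden* if its arcs are settled and two, one or none of them are open. Let $k(v)$ count the open arcs into $v$. Away from unsettled arcs, the rules give the following picture.

- If $k\le1$, the vertex is *loose*. It has $k$ forced edges, and the rest are optional.
- If $k=2$, it has two forced edges, and the rest are forbidden.
- If $k\ge3$, it is *tight*. It has $k$ optional edges, and the rest are forbidden.

Each optional edge joins a loose vertex to a tight one. Up to $o(N)$, there are $\pi_kN$ vertices with a given $k$, and $stN/2$ forced edges.

**Lemma 5.** Let $M$ be a 2-matching, let $r=2R$, and let $e=av$ be tame.

(a) If $a\to v$ is open by step $R$ and $e\notin M$, an alternating path with at most $R$ edges leads from a hole to $a$, on the side of $a$.

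(b) At most $\Lambda(\nu-|M|)$ tame edges with both arcs settled by step $R$ are of one of these kinds: forced and not in $M$; forbidden and in $M$; not in $M$, with an open arc pointing to a hole.

*Proof.* (a) If $a$ is a hole, take the trivial path. Otherwise $a$ has two edges in $M$, and for one of them, $az$, the arc $z\to a$ is closed by step $R-1$. Two arcs $b\to z$ with $b\ne a$ are open by step $R-2$. Since $az\in M$, one of them has $bz\notin M$. Apply induction to $b\to z$ and append $b,z,a$.

(b) Each kind yields an augmenting path in $B_r(e)$. For the first, apply (a) on both sides. For the third, apply it on one side. For the second, each end of $e$ receives an open arc along an edge outside $M$, and we apply (a) to these two arcs. A fraction at least $1/\Lambda$ of the balls are pairwise disjoint, and their paths can be flipped simultaneously. ∎

A tight hole receives an open arc along an edge outside $M$. Letting $R$ and then $\Lambda$ grow, we obtain:

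**(S)** For $c\le c_*$, a 2-matching with $\nu-o(N)$ edges contains all but $o(N)$ forced edges and only $o(N)$ forbidden edges. All but $o(N)$ tight vertices have exactly two optional edges in it.

### D. Rounding to an exact optimum

**Lemma 6.** Let $c\le c_*$ and $\eta>0$. There is $\delta>0$ with the following property. For every class $\mathcal C$ of forests with at least $\nu-\delta N$ edges, and every 2-matching $F$ with at least $\nu-\delta N$ edges, some $M\in\mathcal C$ satisfies $|M\triangle F|\le\eta N$.

*Proof.* Choose $R$ so that at most $\eta N/10$ edges have an arc not settled by step $R$, and put $r=2R$. Choose $\Lambda$ so that at most $\eta N/(100R)$ edges are not tame. Call an edge *bad* if it is not tame, is blocked, or is improvable. By Lemma 3 with a large constant $\theta$, some $M\in\mathcal C$ has $K\le\eta N/(50R)$ bad edges.

Consider the open trails of $M\triangle F$. At most $\delta N$ are augmenting for $M$, and at most $\delta N$ are augmenting for $F$. Each remaining one starts at a hole of $M$ with an edge of $F\setminus M$, followed by an edge of $M\setminus F$. Its first edge is bad, since otherwise one slide would increase $|M\cap F|$. So at most $4R(2\delta N+K)$ edges are among the first or last $2R$ edges of an open trail.

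Let $e\in F\setminus M$ be any other edge that is not bad and has both arcs settled by step $R$. Suppose that one of its arcs, $a\to v$, is open. Follow its trail from $a$ through $v$ for $2R$ edges. Since $B_r(e)$ is a tree, this is a path that continues on the side of $v$. Lemma 5(a) supplies a path from a hole to $a$ on the other side.

As $e$ is not blocked, the concatenation can be flipped by slides. The first part loses at most $R/2$ edges of $F$, and the second gains $R$. So $e$ is improvable, a contradiction.

Thus $e$ is forbidden. By Lemma 5(b) applied to $F$, there are at most $\Lambda\delta N$ such edges. Altogether,
$$|F\setminus M|\le\frac{\eta N}{10}+K+4R(2\delta N+K)+\Lambda\delta N\le\frac{\eta N}5+(8R+\Lambda)\delta N .$$
Since $|M\triangle F|\le2|F\setminus M|+\delta N$, a small $\delta$ suffices. ∎

The class may consist of maximum forests. The lemma therefore produces exact optima, although we never determine $\ell$ exactly.

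### E. The cavity recursion

For $\lambda>0$, let $\mu_\lambda(M)=w(M)\lambda^{|M|}/Z(\lambda)$ on the 2-matchings of $G$. With $S_1,S_2$ the first two elementary symmetric polynomials, put
$$\Gamma=\frac{\sqrt2+S_1}{1+\sqrt2S_1+S_2},\qquad \frac1{\sqrt2+S_1}\le\Gamma\le\sqrt2 .\tag{1}$$
On nonnegative arguments, $\Gamma$ is strictly decreasing in each variable. Indeed, the numerator of a partial derivative is $-1-\sqrt2S_1'-S_1'^2+S_2'<0$, where primes omit that variable.

The cavity recursion on a tree is
$$x^{(0)}=0,\qquad x^{(r+1)}_{a\to v}=\lambda\,\Gamma\big(x^{(r)}_{b\to a}:b\ne v\big),\qquad p^{(r)}_{av}(\lambda)=\sigma\big(x^{(r)}_{a\to v}x^{(r)}_{v\to a}/\lambda\big),\tag{2}$$
where $\sigma(z)=z/(1+z)$. Even iterates increase, odd iterates decrease, and the even ones lie below the odd ones. Each $p^{(r)}$ is a bounded rational function of $\lambda$, so its limit $p^{(r)}(\infty)$ exists.

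We use the following result of Salez (Ref. [11], Lemma 2 and Theorems 3 and 4), which applies because $(1,\sqrt2,1)$ is log-concave. For every $c$ and every $\lambda<\infty$, the iterates converge almost surely on the PGW tree. Moreover, write $p(\lambda)$ for the limit of $p^{(r)}(\lambda)$ at the root edge, and put
$$\rho(\lambda)=\frac c2\,\mathbb E\,p(\lambda),\qquad q(\lambda)=\frac c2\,\mathbb E\,p(\lambda)^2 .\tag{3}$$
Then $\nu/N\to\rho_*:=\lim_{\lambda\to\infty}\rho(\lambda)$.

We need convergence at $\lambda=\infty$ as well. The proof combines Salez's mass transport argument with a two-scale form of the messages, as used for matchings in Ref. [13].

**Lemma 7.** If $c\le c_*$, then $p^{(r)}(\infty)$ converges almost surely to a limit $p(\infty)$.

*Proof.* Let $y^{(r)}$ be the limit, as $\lambda\to\infty$, of $x^{(r)}/\lambda$ on open arcs and of $x^{(r)}$ on closed arcs. We claim that $0<y^{(r)}<\infty$ if the arc is settled by step $r$.

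Equation (1) gives the upper bound on open arcs and the lower bound on closed arcs. The other two bounds follow by induction on the step. For an open arc, sending the exceptional feeding message to infinity gives $\Gamma\ge1/(\sqrt2+S_1)$, with $S_1$ taken over closed feeding arcs only. For a closed arc, keeping only two open feeding messages gives $\Gamma\le(\sqrt2+x_1+x_2)/(x_1x_2)$.

The even and odd limits therefore satisfy $0<y^-\le y^+<\infty$. By Eq. (2), $y^\pm_{a\to v}$ is the following function of the feeding values $y^\mp$:
$$\begin{cases}\Gamma(\text{closed})&\text{if no feeding arc is open},\\ 1/(\sqrt2+S_1(\text{closed}))&\text{if exactly one is open},\\ S_1(\text{open})/S_2(\text{open})&\text{otherwise}.\end{cases}$$

To an optional edge with loose end $a$ and tight end $v$, assign the mass $\sigma(y^\mp_{a\to v}y^\pm_{v\to a})$. For either sign, the masses at a tight vertex sum to 2. At a loose vertex they sum to
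$$2-\sqrt2\,\Gamma(y^\pm)\quad\text{if }k=0,\qquad 1-\frac{\sqrt2}{\sqrt2+S_1(y^\pm)}\quad\text{if }k=1,$$
with the closed incoming arcs as arguments. Both expressions are strictly increasing in each argument.

By the mass transport principle [19], the expected sum at the root, on the event that the root is loose, equals $2\,\mathbb P(\text{root is tight})$ for both signs. Hence $y^+=y^-$ almost surely on all closed arcs into loose vertices. The recursion then gives equality on the open arcs of optional edges. So $p^{(r)}(\infty)$ converges on optional edges. It tends to 1 on forced edges and to 0 on forbidden ones. ∎

Since $p(\lambda)$ lies between the continuous functions $p^{(r)}(\lambda)$ and $p^{(r+1)}(\lambda)$, it is continuous in $\lambda$. For $c\le c_*$ this includes $\lambda=\infty$, where we also use the definitions (3). Finally, $\rho(\lambda)\to0$ as $\lambda\to0$.

**Lemma 8.** Let $\lambda<\infty$, or let $\lambda=\infty$ and $c\le c_*$. Let $\kappa>0$. Take $\lambda'=\lambda$ in the first case, and any sufficiently large constant $\lambda'$ in the second. There are numbers $p_e\in[0,1]$ and a constant $\alpha>0$, independent of $\lambda'$, such that
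$$\Big|\sum_ep_e-\rho(\lambda)N\Big|\le\kappa N,\qquad\Big|\sum_ep_e^2-q(\lambda)N\Big|\le\kappa N,$$
and, for every $f\in[0,1]^E$,
$$\mu_{\lambda'}\Big(\Big|\sum_{e\in M}f_e-\sum_ef_ep_e\Big|>\kappa N\Big)\le e^{-\alpha N}.\tag{4}$$

*Proof.* Choose $r$ with $\frac c2\mathbb E|p^{(r)}(\lambda)-p^{(r+1)}(\lambda)|<\kappa/10$. Then choose $\Lambda$ so that at most $\kappa N/10$ edges are not tame. Put $p_e=p_e^{(r)}(\lambda)$ on tame edges and $p_e=0$ elsewhere. The first two claims follow from local convergence.

Condition on $M$ outside a tame ball $B_r(e)$. Each boundary vertex sends a message $\sqrt2\lambda'$, $\lambda'/\sqrt2$ or 0, which lies between $x^{(0)}$ and $x^{(1)}$. By monotonicity, the conditional probability of $e\in M$ lies between $p^{(r)}_e(\lambda')$ and $p_e^{(r+1)}(\lambda')$.

Tame balls have finitely many shapes. So if $\lambda=\infty$ and $\lambda'$ is large, these two values are uniformly close to their limits. In either case, the deviations of the conditional probabilities from $p_e$ sum to at most $\kappa N/4$, for all conditionings.

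Color the tame edges with $\Lambda$ colors so that balls of one color are vertex-disjoint. Given $M$ outside the balls of one color, its restrictions to these balls are independent. By Hoeffding's inequality, the contribution of that color deviates from its conditional mean by more than $\kappa N/(2\Lambda)$ with probability at most $2\exp[-\kappa^2N/(2c\Lambda^2)]$. A union bound over the colors gives Eq. (4) with $\alpha=\kappa^2/(3c\Lambda^2)$. ∎

## IV. Results

### A. Optimal tour length

Since $\ell=\nu-o(N)$, we have $L^o/N\to\beta=2-\rho_*$. For $c\le c_*$, statement (S) counts the edges of a maximum 2-matching and gives
$$\beta=2-\frac{st}2-2\sum_{k\ge3}\pi_k .\tag{5}$$
This value also follows from the $b$-matching formula of Ref. [11]. From now on we assume $0\le u<\rho_*$.

### B. The overlap distribution

If $u>0$, let $\lambda<\infty$ solve $\rho(\lambda)=\rho_*-u$. If $u=0$, let $\lambda=\infty$.

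**Theorem 1.** Suppose that $u>0$ or $c\le c_*$. For every $\eta>0$ there is $\alpha'>0$ such that, with probability tending to one over $G$, two independent uniform tours $T,T'\in\mathcal T_\epsilon$ satisfy
$$\mathbb P\big(|Q(T,T')-q(\lambda)|>\eta\ \big|\ G\big)\le e^{-\alpha'N}.$$

*Proof.* Apply Lemma 8 with $\kappa=\eta/4$. Let $m=\ell-\epsilon$, and let $Z_m$ be the total weight $w$ of the forests with $m$ edges. We first show that, for an admissible $\lambda'$,
$$Z_m\lambda'^{\,m}\ge e^{-\alpha N/2}Z(\lambda').\tag{6}$$

Suppose $u>0$. Lemma 8, with $f=1$ and arbitrarily small tolerance, shows that at least half of the mass of $\mu_\lambda$ has $|M|=m+o(N)$. Given such an $M$, use (T) to flip $o(N)$ augmenting trails of bounded length, until there are at least $m+\gamma$ edges. Delete one edge from each cycle, and then further edges until $m$ remain. This changes $o(N)$ edges. The map is therefore $e^{o(N)}$-to-one and changes $w(M)\lambda^{|M|}$ by a factor $e^{o(N)}$, which proves Eq. (6).

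Suppose $u=0$. Choose $\eta'>0$ so small that
$$2^{\eta'N}\sum_{i\le\eta'N}\binom{|E|}i\le e^{\alpha N/4},$$
and take the corresponding $\delta$ from Lemma 6. Only now choose $\lambda'$, so large that
$$\mu_{\lambda'}(|M|<\nu-\delta N)\le2^{|E|+N}\lambda'^{-\delta N}\le\tfrac12 .$$
This order of choices is allowed because $\alpha$ does not depend on $\lambda'$.

Since $m=\nu-o(N)$, Lemma 6 maps every other $M$ to a forest with exactly $m$ edges within distance $\eta'N$. The multiplicity of the map and the change of $w$ together cost at most $e^{\alpha N/4}$. Also $|M|\le\nu$ gives $\lambda'^{\,m}\ge e^{-o(N)}\lambda'^{|M|}$. This proves Eq. (6).

Now draw independent pairs $(F,T)$ and $(F',T')$ as in Lemma 1(b). By Eq. (6), each forest obeys Eq. (4) with $\alpha/2$ in place of $\alpha$. Apply this to $F$ with $f=1_{F'}$, and to $F'$ with $f=p$. Outside an event of probability $2e^{-\alpha N/2}$,
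$$\big||F\cap F'|-q(\lambda)N\big|\le3\kappa N .$$

Any other common edge of $T$ and $T'$ lies in $(T\cap T')\setminus F$ or in $(T'\cap E)\setminus F'$. By Lemma 1(a), both sets have fewer than $j=o(N)$ elements, except with superexponentially small probability. Passing to uniform tours costs a factor $e^{o(N)}$ by Lemma 1(b). ∎

The overlap distribution is thus a single peak, at a position that does not depend on the realization of $G$.

### C. Absence of clustering

**Theorem 2.** The following hold with probability tending to one.

(a) For every $c$ and every $u>0$, the set $\mathcal T_\epsilon$ is connected under 2-opt moves.

(b) Let $c\le c_*$ and $u=0$. For all $T,T'\in\mathcal T_\epsilon$, a sequence of 2-opt moves through tours no longer than $T$ leads from $T$ to a tour $T''$ with $d(T'',T')=o(N)$, uniformly in $T$ and $T'$.

*Proof.* (a) Let $m=\ell-\epsilon$. Consider a class of forests whose size lies between $m$ and $\nu-uN/4$. By (T), each member has at least $uN/8$ edge-disjoint augmenting trails of length at most $r=\lceil16/u\rceil$. Choose $\Lambda$ so that at most $uN/16$ edges are not tame.

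By Lemma 3 with $\theta=0$, some member has only $o(N)$ tame blocked edges. One of its trails then has a tame, unblocked first edge, and is a path in the ball around that edge. So some member of the class can be enlarged by one edge. Iterating and using Lemma 2, we connect every tour, within $\mathcal T_\epsilon$, to a tour containing a forest with at least $\nu-uN/4$ edges.

Let $M$ and $F$ be two such forests. Flip the trails of $M\triangle F$ one at a time: first those that increase the size, then the neutral ones, then the rest. Move along each trail, adding an edge of $F$ as soon as the edges of $M$ paired with it have been deleted. This gives a sequence of 2-matchings with at least $\nu-uN/4-2$ edges, each differing from the next by one edge.

Turn each into a forest by deleting one edge per cycle. Consecutive forests share at least $\nu-uN/4-2-2\gamma\ge m$ edges. The tours containing their intersection lie in $\mathcal T_\epsilon$ and are connected by Lemma 2.

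(b) By Lemma 6, the class of $T\cap E$ contains a forest $M$ with $|M\triangle(T'\cap E)|=o(N)$. Add $M\setminus T'$ to $T'$, and delete the edges of $T'\setminus M$ that touch an added edge. Unless nothing has changed, every remaining cycle contains an added edge and an edge outside $M$. Delete one edge outside $M$ from each cycle.

The resulting paths extend to a tour $T''\supset M$ with $d(T'',T')\le5|M\setminus T'|=o(N)$. Lemma 2 connects $T$ to $T''$ through tours no longer than $T$. ∎

Letting $u\to0$ slowly in (a) shows that, for every $c$, any two optimal tours are joined across a barrier of height $o(N)$.

Part (b) cannot be strengthened to exact connectivity. With probability bounded away from zero, $G$ has a component consisting of a hexagon with a leaf at each corner. It has exactly two maximum forests, and passing from one to the other replaces three edges.

### D. The MaxDiff distance

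The quantity computed in Ref. [7] is
$$D(T^o,\epsilon)=\max_{T\in\mathcal T_\epsilon}d(T^o,T)/N$$
for an optimal tour $T^o$. Let $Y$ be Poisson with mean $c-s$, and put
$$D_+=1-\frac{st}2-\pi_3,\qquad \Delta=\pi_0\,\mathbb E(Y-2)^++\pi_1\,\mathbb E(Y-1)^+ .$$

**Theorem 3.** Let $c\le c_*$ and $\epsilon=o(N)$. With probability tending to one, uniformly over all optimal tours $T^o$,
$$D_+-\Delta-o(1)\le D(T^o,\epsilon)\le D_++o(1).$$
Moreover, every integer between 0 and $ND(T^o,\epsilon)-o(N)$ is within one of $d(T^o,T)$ for some optimal tour $T$. In particular, $D(T^o,\epsilon)=D(T^o,0)+o(1)$.

*Proof.* By (S), any two tours in $\mathcal T_\epsilon$ share almost all forced edges. At almost every tight vertex with $k=3$, each uses two of the three optional edges, so they share one more edge there. This gives the upper bound.

For the lower bound, let $F=T^o\cap E$. Ignore the $o(N)$ vertices that are near unsettled arcs or violate (S). Let each tight vertex request $\min(k-2,2)$ of its optional edges outside $F$. The number of requests is
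$$\Big(\pi_3+2\sum_{k\ge4}\pi_k+o(1)\Big)N .$$

Each loose vertex grants as many requests as its spare degree allows. Suppose it has $k$ forced edges and $n$ optional edges, $i$ of the latter in $F$. It receives at most $n-i$ requests and has spare degree at least $2-k-i$. So it refuses at most $(n+k-2)^+$ requests. By Lemma 4, at most $(\Delta+o(1))N$ requests are refused in total.

Let each granted edge replace an edge of $F$ at its tight end. This gives a 2-matching $F'$ with $|F'|=|F|$. By Eq. (5),
$$|F\cap F'|\le\big(st/2+\pi_3+\Delta+o(1)\big)N .$$
Lemma 6 gives a maximum forest within $o(N)$ of $F'$. By Lemma 1(a), it extends to an optimal tour with only $o(N)$ further edges in $T^o$. This proves the lower bound.

The remaining claims follow from Theorem 2(b) started at $T^o$, because a 2-opt move changes the distance to $T^o$ by at most two. ∎

For $c=1$ the formulas give $t=s=0.80647$, $st/2=0.32519$, $\pi_3=0.03903$ and $\Delta=0.00682$. Table I compares the results with Ref. [7].

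**Table I.** Large-$N$ values for $c=1$.

| Quantity | Proved | Estimated in Ref. [7] |
|---|---|---|
| $\beta$ | $1.5781$ (rounded) | $1.5760(8)$ |
| $D$, $\epsilon=10$ | between $0.628$ and $0.636$ | $0.636(2)$ |
| $D$, $\epsilon=20$ | between $0.628$ and $0.636$ | $0.645(2)$ |
| $D$, $\epsilon=30$ | between $0.628$ and $0.636$ | $0.648(3)$ |

The last two extrapolations lie slightly above the true limit, whichever optimum the solver returns. Most of the distance, namely $\beta-1\approx0.578$, comes from the edges of length 2, which can be rearranged at no cost. For the same reason, Lemma 1(a) shows that the criterion of Ref. [4] is met for every $c$. In this ensemble it therefore detects degeneracy and is not evidence of RSB.

## V. Conclusion

We have proved that the (1,2)-TSP is replica symmetric in the ensembles where RSB had been considered possible. The overlap concentrates, 2-opt moves explore the low-lying tours up to a vanishing fraction of edges, and the distances from an optimum have no gap. The first two properties extend to every mean degree at energy densities above the ground state.

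Two questions about this model remain open. For $c>c_*$, our rounding argument does not apply, because it needs almost all arcs to be settled. We therefore do not prove overlap concentration for the exact ground states in that range. In addition, Theorem 3 confines the MaxDiff distance to an interval, of width below $0.007$ for $c=1$, without giving its exact limit.

The counting argument of Lemma 3 needs only that few holes can be obstructed at once. It may be useful for other problems that combine degree constraints with a global acyclicity constraint.
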